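\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\jj}{\mathbf j}
\newcommand{\um}{\underline{\m}}
\newcommand{\dV}{\mathrm d_V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
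\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of metastability for degenerate KFP operators]{A short proof of hypocoercivity and metastability for degenerate KFP operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delande recently located the low spectrum of a class of semiclassical Kramers--Fokker--Planck operators with degenerate coefficients, and derived Eyring--Kramers formulas for it. We give short, self-contained proofs of both theorems. The resolvent estimate comes from pairing the equation with one test function built from the ordinary Witten Laplacian, and it improves the spectral gap. The Eyring--Kramers formula is read off a diagonally dominant determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

At a low temperature $h$, a Langevin process stays near each local minimum of its potential for an exponentially long time. Accordingly, its generator has one exponentially small eigenvalue per minimum, and a gap separates these from the remaining spectrum. Their sharp asymptotics is the Eyring--Kramers law. It was proved for the overdamped dynamics in \cite{BGK,HKN}. For the Kramers--Fokker--Planck (KFP) operator, whose relation to the Witten Laplacian was quantified in \cite{HN}, it was proved in \cite{HHS}, and then in \cite{BLM} for a class of operators without supersymmetry.

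The last two works need a nondegenerate quadratic approximation of the operator at the critical points. Delande \cite{De} removed this requirement for kinetic operators by adapting the hypocoercive method of \cite{He,DMS}. Theorem~1 of \cite{De} is a resolvent estimate which isolates the small eigenvalues. Theorem~2 is the Eyring--Kramers law, under the hypothesis that suitable phase functions exist at the saddle points. The purpose of this note is to prove both more simply.

\subsection{Main results}

Write $Z=(x,v)\in\R^d\times\R^{d'}=\R^n$. Let $V\in C^\infty(\R^d,\R)$, $\Sigma\in GL_{d'}(\R)$ and
\[
f(x,v)=V(x)+|\Sigma v|^2 .
\]
Let $B=(\alpha,\beta)$ be a smooth real vector field on $\R^d\times\R^{d'}$. It may depend on $h\in(0,1]$, and is bounded on compact sets uniformly in $h$. The letters $c,C$ denote positive constants independent of $h$. The operator under study is $P=X+N$, where
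\[
X=hB\cdot\nabla+\frac h2\div B,\qquad
N=-h^2\Delta_v+4|\Sigma^T\Sigma v|^2-2h\Tr(\Sigma^T\Sigma).
\]
Its formal adjoint $-X+N$ is obtained by changing $B$ into $-B$.

\begin{assumption}\label{a:inv}
One has $B\cdot\nabla f=\frac h2\div B$.
\end{assumption}

Equivalently, for every smooth function $\theta$,
\begin{equation}\label{conj}
P(\theta e^{-f/h})=h\big(B\cdot\nabla\theta+4\Sigma^T\Sigma v\cdot\partial_v\theta-h\Delta_v\theta\big)e^{-f/h}.
\end{equation}

\begin{assumption}\label{a:conf}
The potential $V$ is bounded below, $\Hess V$ is bounded, and $|\nabla V|\ge 1/C$ outside a compact set.
\end{assumption}

Then $V$ grows at least linearly (Lemma~\ref{l:growth}). As for the domain, we work throughout in the setting
\begin{equation}\label{dom}
D(P)=\{u\in L^2:\ Pu\in L^2\},\qquad C_c^\infty(\R^n)\text{ is a core for }P.
\end{equation}
Taking adjoints, the same two statements hold for $P^*=-X+N$. Both operators are accretive on $C_c^\infty$, so $P$ is maximally accretive.

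In \cite{De} the domain is introduced by Proposition~1.3, whose proof assumes H\"ormander's bracket condition and the bound $|\div B|\le Cf$ near infinity. Both halves of \eqref{dom} are used in the proof of Theorem~1 there. Lemma~\ref{l:dom} derives \eqref{dom} from the bound on $\div B$ alone.

\begin{assumption}\label{a:normal}
Near each critical point $x^*$ of $V$ there are smooth coordinates centred at $x^*$ in which $V=V(x^*)+\sum_{i=1}^dt_ix_i^{\nu_i}$, with $t_i\ne0$ and integers $\nu_i\ge2$.
\end{assumption}

There are thus finitely many critical points. Let $\bar\nu$ be the largest of all the exponents $\nu_i$, and $n_0$ the number of local minima. Fix $r>0$ so that the closed balls of radius $2r$ around the local minima $\m$ are disjoint and $V>V(\m)$ on each of them away from the centre. Put
\[
c_f=\min_{\m}\ \min_{r\le|x-\m|\le2r}\big(V(x)-V(\m)\big)>0 .
\]
Let $\rho(v)$ be the positive multiple of $e^{-|\Sigma v|^2/h}$ of norm one in $L^2(\R^{d'})$, and set
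\[
\E[a](x)=\int a(x,v)\rho(v)^2\,dv,\qquad G=\E[\alpha\alpha^T].
\]

\begin{assumption}\label{a:G}
The matrix $G$ is of class $C^1$, and there are $g_1(h),g_2(h)>0$ such that, on $\R^d$ and for all $i,j$,
\[
g_1\le G\le g_2,\qquad \pm\partial_{x_i}G\le CG,\qquad \E[\alpha_i^2\alpha_j^2]\le g_2^2 .
\]
\end{assumption}

The middle condition is written $\partial_{x_i}G\lesssim G$ in \cite{De}, and is used there in this two-sided form (proof of Lemma~B.4).

\begin{assumption}\label{a:q}
One has $\E[\alpha]=0$. Moreover $\E[|q|^2]\le Cg_2^2(|\nabla V|^2+h)$ when $q$ is any of the vectors
\[
h(\alpha\cdot\partial_x)\alpha,\qquad h(\beta\cdot\partial_v)\alpha,\qquad h(\Sigma^T\Sigma v\cdot\partial_v)\alpha,\qquad h^2\Delta_v\alpha .
\]
\end{assumption}

We use the notation
\begin{equation}\label{gamma}
\omega=h^{2-2/\bar\nu},\qquad \kappa=\frac{g_2}{g_1},\qquad
\frac1\gamma=\frac{\kappa^2}{\omega}+\frac1{\sqrt{g_1\omega}} .
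\end{equation}
The gap $g=g(h)$ obtained in \cite{De} is given by
\[
\frac1g=\frac1h+\frac{h\kappa^3}{\omega^2}+\frac1{\sqrt{g_1\omega}} .
\]
Since $\omega\le h$ and $\kappa\ge1$, we have $\gamma\ge g$.

\begin{theorem}\label{t:1}
Under Assumptions \ref{a:inv}--\ref{a:q} there are $c_0,h_0>0$ and, for each $h\le h_0$, a subspace $G_h\subset L^2(\R^n)$ of dimension $n_0$ such that
\begin{equation}\label{apriori}
\|(P-z)u\|\ge2c_0\gamma\|u\|\qquad\text{for }u\in D(P)\cap G_h^\perp,\quad\Re z\le c_0\gamma .
\end{equation}
Suppose in addition that $\gamma\ge e^{-c_f/(2h)}$, and let $\eps=e^{-3c_f/(4h)}$. Then the spectrum of $P$ in $\{\Re z\le c_0\gamma\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity, all of modulus less than $\eps$, and
\begin{equation}\label{resolvent}
\|(P-z)^{-1}\|\le\frac2{\min(|z|,c_0\gamma)}\qquad\text{for }\Re z\le c_0\gamma,\quad|z|\ge\eps .
\end{equation}
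\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{De}, with $c_1=c_0$. Indeed, the lower bound on $g$ assumed there implies $\gamma\ge g\ge e^{-c_f/(2h)}$, so that $\eps=o(g)$. For fixed $c_0'\in(0,c_0)$ and small $h$, \eqref{resolvent} then gives the bound $2/(c_0'g)$ on $\{|z|>c_0'g,\ \Re z\le c_0g\}$.

When $g_1\asymp g_2\asymp h$, one has $g\asymp h^{3-4/\bar\nu}$, whereas $\gamma\asymp h^{2-2/\bar\nu}$ is the order of the gap of the Witten Laplacian. This removes the discrepancy noted in \cite[Remark 1.6]{De}.
\end{remark}

For the second theorem $V$ is a Morse function. We identify a critical point $x^*$ of $V$ with the critical point $(x^*,0)$ of $f$, and write $H_{x^*}$ for the Hessian of $f$ there. Appendix~\ref{s:label} recalls the usual labeling. It singles out a global minimum $\um$, and attaches to each local minimum $\m$ a well $E(\m)$, a set $\jj(\m)$ of saddle points on its boundary, their height $\sigma(\m)$, and the depth $S(\m)=\sigma(\m)-V(\m)$.

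\begin{assumption}\label{a:gener}
The function $V$ is Morse. Each $\m$ is the only global minimum point of $V$ on $E(\m)$, and the sets $\jj(\m)$ are pairwise disjoint. Finally, $\gamma\ge h^{C}$ for small $h$.
\end{assumption}

\begin{assumption}\label{a:phase}
On a neighborhood $\W_\s$ of each $\s\in\bigcup_{\m\ne\um}\jj(\m)$ there is a real function $\ell\sim\sum_{j\ge0}h^j\ell_j$, the expansion holding in $C^\infty$, with $\ell_0(\s)=0$ and the following properties.
\begin{itemize}
\item[$i)$] $w:=B\cdot\nabla\ell+4\Sigma^T\Sigma v\cdot\partial_v\ell+\ell|\partial_v\ell|^2-h\Delta_v\ell=O(|Z-\s|^\infty+h^\infty)$.
\item[$ii)$] Either $\partial_v\ell_0(\s)\ne0$, or $|\partial_v\ell_0|^2=4(A\nabla f\cdot\nabla f)(1+O(Z-\s))$ for a constant positive semidefinite matrix $A\ne0$.
\item[$iii)$] With $\eta=\nabla\ell_0(\s)$, the matrix $\widetilde H_\s=H_\s+\eta\eta^T$ satisfies $\det\widetilde H_\s=-\det H_\s$.
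\end{itemize}
\end{assumption}

These are the first three items of \cite[Proposition 4.1]{De}, whose validity is a \emph{hypothesis} of \cite[Theorem 2]{De}. Such phases are constructed for particular coefficients in \cite{BLM} and \cite[Section 4]{De}, and we do not revisit those examples. According to the two cases in $ii)$, put
\begin{equation}\label{ab}
(a_\s,b_\s)=\big(|\partial_v\ell_0(\s)|^2,\,0\big)\qquad\text{or}\qquad(a_\s,b_\s)=\big(2\Tr(A\widetilde H_\s),\,1\big).
\end{equation}
We shall see that $\widetilde H_\s$ is positive definite, so that $a_\s>0$. For $\m\ne\um$, define
\[
\mu(\m)=1+\min_{\s\in\jj(\m)}b_\s,\qquad
v(\m)=\frac1{2\pi}\sum_{\substack{\s\in\jj(\m)\\1+b_\s=\mu(\m)}}\frac{(\det H_\m)^{1/2}}{|\det H_\s|^{1/2}}\,a_\s .
\]

\begin{theorem}\label{t:2}
Under Assumptions \ref{a:inv}--\ref{a:phase} and for small $h$, the eigenvalues of Theorem~\ref{t:1} can be indexed by the local minima so that $\lambda(\um,h)=0$ and
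\[
\lambda(\m,h)=v(\m)\,h^{\mu(\m)}e^{-2S(\m)/h}\big(1+O(h)\big)\qquad\text{for }\m\ne\um .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2]{De}, with one constant corrected. For $b_\s=1$, formula (5.6) of \cite{De} reads $a_\s=\div(A\nabla f)(\s)$, while \eqref{ab} equals $2\div(A\nabla f)(\s)+2A\eta\cdot\eta$. In the only example of this case \cite[Section 4.2]{De}, one has $f=V+v^2/4$, $A\eta=0$, and $|\partial_v\ell_0|^2=2|V''(\s)|v^2$ to leading order. The mean of the latter for the weight $e^{-v^2/(2h)}$ is $2|V''(\s)|h$. This agrees with \eqref{ab}, whereas $\div(A\nabla f)(\s)=|V''(\s)|$.
\end{remark}

\subsection{Relation to earlier proofs}

The proof of Theorem~1 in \cite{De} modifies the scalar product by means of the resolvent of the variable-coefficient operator $\dV^*G\dV$, where $\dV=h\partial_x+\partial_xV$. It then needs a series of commutator estimates for that resolvent. We instead pair the equation with
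\[
\rho\,\alpha\cdot G^{-1}\dV\phi,
\]
where $\phi$ solves a Poisson equation for the Witten Laplacian $\dV^*\dV$. The factor $G^{-1}$ cancels the variable coefficients, so the only regularity estimate needed is Bochner's identity. No modified scalar product appears.

This test function is a variant of the adjoint of the auxiliary operator of H\'erau \cite{He} and Dolbeault, Mouhot and Schmeiser \cite{DMS}, and \eqref{T1}--\eqref{T3} below are counterparts of their bounds. Gap-shifted versions of that operator are used in \cite{De,FLL}. The unshifted one appears in \cite{BFLS}, where the resolvent at $z=0$ is bounded directly under a reversibility assumption. Testing against a solution of a divergence equation is also the idea behind the space-time Poincar\'e inequalities of \cite{AAMN,CLW}.

For Theorem~2, we keep from \cite{LM,BLM,De} the Gaussian quasimodes, the estimates they should satisfy, and their projection on the low spectral subspace. Two steps are shortened. First, the quasimodes are given by one formula, without a partition of the sublevel sets. Second, the Gram--Schmidt procedure and the theory of graded matrices are replaced by Lemma~\ref{l:matrix}, a Gershgorin argument in the spirit of Barlow and Demmel \cite{BD}. No result of \cite{De} is used.

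Section~\ref{s:hypo} proves Theorem~\ref{t:1} and Section~\ref{s:global} proves Theorem~\ref{t:2}. The appendices contain the labeling and the two lemmas on growth and domains quoted above.

\section{Hypocoercive estimates}\label{s:hypo}

Let $D_i=h\partial_{x_i}+\partial_{x_i}V$, so that $\dV=(D_i)_i=e^{-V/h}\,h\partial_x\,e^{V/h}$. The Witten Laplacian
\[
\Delta_V=\dV^*\dV=-h^2\Delta+|\nabla V|^2-h\Delta V
\]
has a smooth potential which is bounded below. It is therefore essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Theorem X.28]{RS}. For $y\in C_c^1(\R^d)$, an integration by parts gives
\begin{equation}\label{gradV}
\||\nabla V|y\|^2\le\|\dV y\|^2+Ch\|y\|^2 .
\end{equation}
The relations $[D_i,D_j]=0$ and $[D_i,D_j^*]=2h\partial_{ij}^2V$ give Bochner's identity for $\phi\in C_c^\infty(\R^d)$:
\begin{equation}\label{bochner}
\sum_{i,j}\|D_iD_j\phi\|^2=\|\Delta_V\phi\|^2-2h\ip{\Hess V\,\dV\phi}{\dV\phi}\le\|\Delta_V\phi\|^2+Ch\|\dV\phi\|^2 .
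\end{equation}

The next lemma is due to Delande \cite{DeW}. We include the argument, which is the usual localization one.

\begin{lemma}\label{l:witten}
There is $c_V>0$ such that, for small $h$, the spectral subspace $E_h$ of $\Delta_V$ for $[0,c_V\omega)$ has dimension $n_0$. Moreover $\|\dV y\|\le Ch^{-d/4}e^{-c_f/h}\|y\|$ for $y\in E_h$.
\end{lemma}

\begin{proof}
Multiply $e^{-(V-V(\m))/h}$ by a cutoff supported in $\{|x-\m|<2r\}$ and equal to $1$ for $|x-\m|\le r$. This gives $n_0$ functions $y_\m$ with disjoint supports, $\|y_\m\|\ge ch^{d/4}$ and $\|\dV y_\m\|\le Ce^{-c_f/h}$. By the min--max principle, it remains to prove $\|\dV y\|^2\ge c\omega\|y\|^2$ on a subspace of $C_c^\infty$ of codimension at most $n_0$.

Fix a partition $\sum\chi_k^2=1$, independent of $h$, with one function compactly supported in each chart of Assumption~\ref{a:normal}, and a last one vanishing near the critical points. Since
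\[
\sum_k\|\dV(\chi_ky)\|^2\le\|\dV y\|^2+Ch^2\|y\|^2
\]
and $h^2=o(\omega)$, each $\chi_ky$ can be treated separately. For the last one, use \eqref{gradV}.

For the others, a change of coordinates alters $\|y\|$ and $\|\dV y\|=\|e^{-V/h}h\partial_x(e^{V/h}y)\|$ by bounded factors, so we may take $V=\sum t_ix_i^{\nu_i}$. After the dilations $x_i=h^{1/\nu_i}s_i$,
\[
\Delta_V=\sum_ih^{2-2/\nu_i}\delta_i^*\delta_i,\qquad\delta_i=\partial_{s_i}+t_i\nu_is_i^{\nu_i-1}.
\]
Each $\delta_i^*\delta_i$ is a one-dimensional Schr\"odinger operator whose potential tends to $+\infty$, so its spectrum is discrete. Its kernel is $\C e^{-t_is_i^{\nu_i}}\cap L^2$, which is nonzero exactly when $\nu_i$ is even and $t_i>0$. Hence the model operator is at least $c\omega$ if the critical point is not a local minimum. At a local minimum, the same bound holds on the orthogonal complement of one vector. This imposes $n_0$ linear conditions on $y$.
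\end{proof}

For $u\in L^2(\R^n)$ put
\[
u_\rho=\int u(\cdot,v)\rho(v)\,dv,\qquad\Pi u=u_\rho\rho,\qquad u^\perp=u-\Pi u,
\]
and let $G_h=\{y\rho:\ y\in E_h\}$. The harmonic oscillator $N$ has ground state $\rho$, ground energy $0$, and a gap proportional to $h$. As $C_c^\infty$ is a core, it follows that
\begin{equation}\label{micro}
\Re\ip{Pu}u\ge ch\|u^\perp\|^2\qquad\text{for }u\in D(P).
\end{equation}
By $\E[\alpha]=0$ and the definition of $G$, vector fields $b,b'\in L^2(\R^d,\C^d)$ satisfy
\begin{equation}\label{iso}
\Pi(\rho\,\alpha\cdot b)=0,\qquad\ip{\rho\,\alpha\cdot b}{\rho\,\alpha\cdot b'}=\ip{Gb}{b'} .
\end{equation}

\begin{lemma}\label{l:test}
Let $\phi\in D(\Delta_V)$ and $W\phi=\rho\,\alpha\cdot G^{-1}\dV\phi$. Then $\phi\rho\in D(P)\cap D(P^*)$, $W\phi\in D(P^*)$, and
\begin{gather}
P(\phi\rho)=-P^*(\phi\rho)=\rho\,\alpha\cdot\dV\phi,\label{Pmacro}\\
(P^*W\phi)_\rho=\Delta_V\phi,\qquad\|P^*W\phi\|\le C\kappa\big(\|\Delta_V\phi\|+\sqrt h\,\|\dV\phi\|\big).\label{PW}
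\end{gather}
\end{lemma}

\begin{proof}
Since $P$ and $P^*$ are closed, we may assume $\phi\in C_c^\infty$. Then \eqref{Pmacro} follows from \eqref{conj}. With $b=G^{-1}\dV\phi$, formula \eqref{conj} for $-B$ gives
\[
P^*(\rho\,\alpha\cdot b)=\rho\Big(q\cdot b-\sum_{i,j}\alpha_i\alpha_jD_ib_j\Big),\qquad
q=h\big(4\Sigma^T\Sigma v\cdot\partial_v-B\cdot\nabla-h\Delta_v\big)\alpha .
\]
By Assumptions \ref{a:G} and \ref{a:q}, and by \eqref{gradV}, the norm of this function is at most
\[
Cg_2\Big(\sum_i\|D_ib\|+\sqrt h\,\|b\|\Big).
\]
The matrices $G^{-1}$ and $\partial_iG^{-1}=-G^{-1}(\partial_iG)G^{-1}$ have norm at most $C/g_1$. Thus \eqref{bochner} gives the bound in \eqref{PW}. Finally, for $y\in C_c^\infty(\R^d)$, \eqref{Pmacro} and \eqref{iso} yield
\[
\ip{y\rho}{P^*W\phi}=\ip{\rho\,\alpha\cdot\dV y}{W\phi}=\ip{\dV y}{\dV\phi}=\ip y{\Delta_V\phi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

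\subsubsection*{The estimate \eqref{apriori}}
Let $K$ be equal to $\Delta_V^{-1}$ on $E_h^\perp$ and to $0$ on $E_h$. Then $\|\Delta_VKy\|\le\|y\|$ and $\|\dV Ky\|^2=\ip y{Ky}\le C\omega^{-1}\|y\|^2$. Define a linear operator on $L^2(\R^n)$ by
\[
Tu=WKu_\rho .
\]
From \eqref{iso} and Lemma~\ref{l:test} we obtain
\begin{gather}
\Pi T=0,\qquad\|Tu\|\le g_1^{-1/2}\|\dV Ku_\rho\|\le C\gamma^{-1}\|u\|,\label{T1}\\
\|P^*Tu\|\le C\kappa\sqrt{h/\omega}\,\|\Pi u\|,\qquad\Pi P^*Tu=\Pi u\quad\text{if }u\perp G_h .\label{T2}
\end{gather}
For $u\in D(P)$, the function $\phi=K(Pu)_\rho$ satisfies, by \eqref{Pmacro} and \eqref{iso},
\[
\|\dV\phi\|^2=\ip{Pu}{\phi\rho}=-\ip{u^\perp}{\rho\,\alpha\cdot\dV\phi}\le g_2^{1/2}\|u^\perp\|\,\|\dV\phi\| .
\]
The first inequality in \eqref{T1} therefore gives
\begin{equation}\label{T3}
\|TPu\|\le\kappa^{1/2}\|u^\perp\| .
\end{equation}

Now let $u\in D(P)\cap G_h^\perp$ and $F=(P-z)u$. By \eqref{T2},
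\[
\|\Pi u\|^2=\ip{\Pi u}{P^*Tu}=\ip F{Tu}+z\ip u{Tu}-\ip{u^\perp}{P^*Tu}.
\]
The number $z$ may be large, but it can be moved inside $T$ and eliminated through $zu=Pu-F$:
\[
|z\ip u{Tu}|=|\ip u{T(zu)}|\le|\ip{u^\perp}{TPu}|+|\ip u{TF}| .
\]
So \eqref{T1}--\eqref{T3} imply
\[
\|\Pi u\|^2\le C\gamma^{-1}\|F\|\,\|u\|+\kappa^{1/2}\|u^\perp\|^2+C\kappa\sqrt{h/\omega}\,\|u^\perp\|\,\|\Pi u\| .
\]
Absorb $\|\Pi u\|$ by Young's inequality and add $\|u^\perp\|^2$. Since $1\le\kappa^{1/2}\le\kappa^2h/\omega\le h/\gamma$, this gives, together with \eqref{micro},
\[
\gamma\|u\|^2\le C\|F\|\,\|u\|+Ch\|u^\perp\|^2\le C_0\big(\|F\|\,\|u\|+\max(\Re z,0)\|u\|^2\big).
\]
This is \eqref{apriori} with $c_0=1/(3C_0)$.

\subsubsection*{The spectrum}
Assume $\gamma\ge e^{-c_f/(2h)}$. Then $\eps\le c_0\gamma$ for small $h$, and $\kappa\le e^{c_f/(4h)}$ by \eqref{gamma}. We first bound $g_2$. Split the integral $G_{11}(0)$ at $|\Sigma v|^2=c_f$. The inner part is bounded, because $\alpha$ is locally bounded. The outer region has $\rho^2dv$-measure $O(e^{-c_f/h})$. The Cauchy--Schwarz inequality and the bound on $\E[\alpha_1^4]$ give
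\[
g_1\le G_{11}(0)\le C+C\kappa g_1e^{-c_f/(2h)} .
\]
Hence $g_1\le C$ and $g_2\le Ce^{c_f/(4h)}$.

Let $\Pi_G$ be the orthogonal projector onto $G_h$. By \eqref{Pmacro}, \eqref{iso} and Lemma~\ref{l:witten},
\[
\|P\Pi_G\|=\|P^*\Pi_G\|\le Cg_2^{1/2}h^{-d/4}e^{-c_f/h}\le\eps/4 .
\]
Therefore $P=P_0+R$, where $P_0=(1-\Pi_G)P(1-\Pi_G)$ and $R=P\Pi_G+\Pi_GP(1-\Pi_G)$ extends to an operator of norm at most $\eps/2$.

On $G_h\oplus G_h^\perp$ we have $P_0=0\oplus P_1$. By \eqref{apriori}, $\|(P_1-z)u\|\ge c_0\gamma\|u\|$ on the half-plane $\Re z\le c_0\gamma$. This half-plane meets the resolvent set of $P_1$, because $P_0$ is a bounded perturbation of a maximally accretive operator. By connectedness and the uniform lower bound, it lies entirely in that set. Thus $\|(P_0-z)^{-1}\|\le1/\min(|z|,c_0\gamma)$ there, for $z\ne0$.

A Neumann series now proves \eqref{resolvent} for all the operators $P_0+tR$, $0\le t\le1$. Their Riesz projectors for the circle $|z|=\eps$ depend continuously on $t$, and so have constant rank. At $t=0$ the projector is $\Pi_G$, of rank $n_0$. \qed

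\section{Global construction}\label{s:global}

From now on Assumptions \ref{a:gener} and \ref{a:phase} hold. Let $\Omega_\m$ be the component of $\{f<\sigma(\m)\}$ containing $\m$, with $\Omega_{\um}=\R^n$. For $\s\in\jj(\m)$, write $\ell_\s$ for the phase at $\s$ and put $\Phi_\s=f+\ell_{\s,0}^2/2$.

The Hessian of $\Phi_\s$ at $\s$ is $\widetilde H_\s\ge H_\s$. It has at least $n-1$ positive eigenvalues and a positive determinant, so it is positive definite. Shrink $\W_\s$ to a small ball in a Morse chart of $f$. After changing the sign of $\ell_\s$ if necessary, which preserves Assumption~\ref{a:phase}, we have on $\W_\s$
\begin{equation}\label{local}
\Phi_\s\ge\sigma(\m)+c|Z-\s|^2,\qquad\overline{\Omega_\m}=\{f\le\sigma(\m),\ \ell_{\s,0}\ge0\}.
\end{equation}
To see the second statement, note that $\{f\le\sigma(\m)\}\setminus\{\s\}$ consists in the chart of two half-cones. By the first statement, $\ell_{\s,0}$ does not vanish on them. It has opposite signs on the two, because $\eta\cdot e\ne0$ whenever $H_\s e\cdot e<0$. Since $\s$ is separating, one half-cone lies in $\overline{\Omega_\m}$ and the other misses it.

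We also take the $\W_\s$ pairwise disjoint, free of local minima, and disjoint from every $\overline{\Omega_{\m'}}$ with $\sigma(\m')<f(\s)$. Choose $\zeta_\s\in C_c^\infty(\W_\s,[0,1])$ equal to $1$ near $\s$. Then, for $\m\ne\um$, choose $\chi_\m\in C_c^\infty(\R^n,[0,1])$ equal to $1$ near $\overline{\Omega_\m}$. By Lemma~\ref{l:top}, Assumption~\ref{a:gener} and compactness, the following properties hold once each $\supp\chi_\m$ is close enough to $\overline{\Omega_\m}$.
\begin{itemize}
\item[(a)] Every point of $\supp\chi_\m\setminus\overline{\Omega_\m}$ where $f\le\sigma(\m)$ is interior to $\{\zeta_\s=1\}$ for some $\s\in\jj(\m)$.
\item[(b)] The point $\m$ is the only global minimum point of $f$ on $\supp\chi_\m$.
\item[(c)] If $\m\ne\m'$ and $\sigma(\m')\le\sigma(\m)<\infty$, then $\supp\chi_{\m'}$ is either disjoint from $\supp\chi_\m$ or contained in $\Omega_\m\setminus\bigcup_{\s\in\jj(\m)}\supp\zeta_\s$.
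\end{itemize}
All these cutoffs are independent of $h$. Let
\[
\Theta(t)=(2\pi h)^{-1/2}\int_{-\infty}^te^{-\tau^2/(2h)}\,d\tau,
\]
so that $\Theta(t)+\Theta(-t)=1$ and $\Theta(-|t|)\le e^{-t^2/(2h)}$. Define $\theta_{\um}=1$ and
\begin{equation}\label{theta}
\theta_\m=\chi_\m\Big(1-\sum_{\s\in\jj(\m)}\zeta_\s\,\Theta(-\ell_\s)\Big)\qquad\text{for }\m\ne\um .
\end{equation}
The quasimodes and their energies are
\[
\psi_\m=\theta_\m e^{-(f-f(\m))/h},\qquad\varphi_\m=\psi_\m/\|\psi_\m\|,\qquad\tilde\lambda_\m=\ip{P\varphi_\m}{\varphi_\m}.
\]
All $\varphi_\m$ lie in $D(P)\cap D(P^*)$, and $P\varphi_{\um}=P^*\varphi_{\um}=0$.

\begin{proposition}\label{p:quasi}
As $h\to0$, the following statements hold.
\begin{itemize}
\item[$i)$] For $\m\ne\m'$, one has $\ip{\varphi_\m}{\varphi_{\m'}}=O(e^{-c/h})$ and $\ip{P\varphi_\m}{\varphi_{\m'}}=0$.
\item[$ii)$] For $\m\ne\um$, one has $\tilde\lambda_\m=v(\m)h^{\mu(\m)}e^{-2S(\m)/h}(1+O(h))$.
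\item[$iii)$] For every $\m$, one has $\|P\varphi_\m\|=O(h^\infty)\tilde\lambda_\m^{1/2}$ and $\|P^*\varphi_\m\|=O(h^{-C})\tilde\lambda_\m^{1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $0\le\theta_\m\le1$, and $\theta_\m=1$ near $\m$. By (b), or by Lemma~\ref{l:growth} and Assumption~\ref{a:gener} when $\m=\um$, Laplace's method gives
\begin{equation}\label{norm}
\|\psi_\m\|^2=(\pi h)^{n/2}(\det H_\m)^{-1/2}(1+O(h)),
\end{equation}
and $\varphi_\m$ has exponentially small mass outside any fixed neighborhood of $\m$. This proves the first half of $i)$. If $\m\ne\m'$ and $\sigma(\m')\le\sigma(\m)$, then $\theta_\m$ is constant near $\supp\theta_{\m'}$ by (c). So $P\psi_\m$ and $P^*\psi_\m$ vanish there, which proves the second half for both orders of $\m,\m'$.

Fix $\m\ne\um$ and drop it from the notation. Let $\mathcal B_\s$ be a small ball centred at $\s\in\jj(\m)$ on which $\chi=\zeta_\s=1$, so that $\theta=\Theta(\ell_\s)$ there. We claim that, for some $\delta>0$,
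\begin{equation}\label{away}
\big(|\nabla\theta|+|\nabla^2\theta|\big)e^{-f/h}=O\big(e^{-(\sigma+\delta)/h}\big)\qquad\text{outside }\bigcup_\s\mathcal B_\s .
\end{equation}
By compactness, it is enough to check this near each point $p$ of $\supp\chi\setminus\bigcup\mathcal B_\s$. If $f(p)>\sigma$ it is clear, since the derivatives of $\theta$ grow at most polynomially in $1/h$. If $p\in\overline\Omega$ lies in none of the $\W_\s$, $\s\in\jj(\m)$, then $\theta=1$ near $p$. By (a) and \eqref{local}, two cases remain, both with $p\in\W_\s\setminus\{\s\}$:
\begin{itemize}
\item $p\in\overline\Omega$; then $\ell_{\s,0}(p)>0$ and $\theta=1-\zeta_\s\Theta(-\ell_\s)$ near $p$;
\item $p\notin\overline\Omega$; then $\ell_{\s,0}(p)<0$ and $\theta=\chi\,\Theta(\ell_\s)$ near $p$.
\end{itemize}
In both cases $\Theta$ is evaluated at a negative argument. As $\ell_\s=\ell_{\s,0}+O(h)$, the left side of \eqref{away} is $O(h^{-2}e^{-\Phi_\s/h})$ near $p$. Since $\Phi_\s(p)>\sigma$, the claim follows.

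Because $\psi$ is real, $\ip{X\psi}\psi=0$. Hence, by \eqref{away},
\begin{align*}
\ip{P\psi}\psi&=h^2\int|\partial_v\theta|^2e^{-2(f-f(\m))/h}\,dZ\\
&=\frac h{2\pi}e^{-2S/h}\sum_{\s\in\jj(\m)}\int_{\mathcal B_\s}|\partial_v\ell_\s|^2e^{-(2f+\ell_\s^2-2\sigma)/h}\,dZ+O\big(e^{-2(S+\delta)/h}\big).
\end{align*}
Apply Laplace's method with $Z=\s+\sqrt h\,Y$. The exponential becomes $e^{-\widetilde H_\s Y\cdot Y}$ to leading order. The factor $h^{-b_\s}|\partial_v\ell_\s|^2$ becomes $|\partial_v\ell_{\s,0}(\s)|^2$ if $b_\s=0$, and $4AH_\s Y\cdot H_\s Y$ if $b_\s=1$. All corrections of relative order $\sqrt h$ are odd in $Y$ and integrate to zero.

The Gaussian has covariance $\frac12\widetilde H_\s^{-1}$, so the mean of $4AH_\s Y\cdot H_\s Y$ is $2\Tr(AH_\s\widetilde H_\s^{-1}H_\s)$. Now $1+\eta\cdot H_\s^{-1}\eta=\det\widetilde H_\s/\det H_\s=-1$. Expanding the product gives $\widetilde H_\s H_\s^{-1}\widetilde H_\s=H_\s$, that is, $H_\s\widetilde H_\s^{-1}H_\s=\widetilde H_\s$. In both cases the integral over $\mathcal B_\s$ is therefore
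\[
(\pi h)^{n/2}|\det H_\s|^{-1/2}h^{b_\s}\big(a_\s+O(h)\big).
\]
Dividing by \eqref{norm} proves $ii)$.

On $\mathcal B_\s$, formulas \eqref{conj} and \eqref{local} give
\[
|P\psi|=\sqrt{\frac h{2\pi}}\,|w|\,e^{-(f+\ell_\s^2/2-f(\m))/h}\le C|w|e^{-c|Z-\s|^2/h}e^{-S/h}=O(h^\infty)e^{-S/h}.
\]
The same formula holds for $P^*\psi$ with a bounded function in place of $w$. Outside the balls, both functions are $O(e^{-(S+\delta)/h})$ by \eqref{conj} and \eqref{away}. Together with \eqref{norm} and $ii)$, this proves $iii)$ for $\m\ne\um$. For $\m=\um$ it is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

The numbers $\tilde\lambda_\m$ live on very different scales. The following lemma handles all scales at once.

\begin{lemma}\label{l:matrix}
Let $\Lambda=\diag(t_1,\dots,t_k)$ with $t_j\ge0$, and let $R_1,R_2$ be $k\times k$ matrices of norm at most $\delta\le1/10$. The roots of
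\[
z\longmapsto\det\big(\Lambda^{1/2}(1+R_1)\Lambda^{1/2}-z(1+R_2)\big),
\]
repeated according to multiplicity, can be numbered so that $|z_j-t_j|\le C_k\delta t_j$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $z\ne0$ be a root. Multiplying the matrix on both sides by $(\Lambda+|z|)^{-1/2}$ turns it into
\[
\diag\Big(\frac{t_j-z}{t_j+|z|}\Big)+R,\qquad\|R\|\le2\delta .
\]
This matrix is singular, so $|z-t_j|\le2\delta(t_j+|z|)$ for some $j$. Hence $z$ lies in the disc $\{|z-t_j|\le5\delta t_j\}$. If $0$ is a root, then some $t_j$ vanishes and the same conclusion holds.

This applies to $(\tau R_1,\tau R_2)$ for all $\tau\in[0,1]$. The polynomial keeps degree $k$, so its roots can be followed continuously from $z_j=t_j$ at $\tau=0$. Each $z_j$ stays in the component of the union of the discs that contains $t_j$. Two discs can meet only if $|t_i-t_j|\le20\delta t_j$. As there are $k$ discs, that component lies within distance $C_k\delta t_j$ of $t_j$.
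\end{proof}

Let $\Pi_0$ be the Riesz projector of $P$ for the circle $|z|=c_0\gamma$. By Theorem~\ref{t:1} it has rank $n_0$, and for $u\in D(P)$,
\begin{equation}\label{proj}
\|(1-\Pi_0)u\|=\Big\|\frac1{2\pi i}\oint(z-P)^{-1}Pu\,\frac{dz}z\Big\|\le\frac2{c_0\gamma}\|Pu\| .
\end{equation}
Since $\gamma\ge h^C$, Proposition~\ref{p:quasi} and \eqref{proj} give
\begin{align*}
J_{\m\m'}&:=\ip{\Pi_0\varphi_{\m'}}{\varphi_\m}=\delta_{\m\m'}+O(h^\infty),\\
M_{\m\m'}&:=\ip{P\Pi_0\varphi_{\m'}}{\varphi_\m}=\ip{P\varphi_{\m'}}{\varphi_\m}-\ip{(1-\Pi_0)\varphi_{\m'}}{P^*\varphi_\m}\\
&\phantom{:}=\tilde\lambda_\m^{1/2}\big(\delta_{\m\m'}+O(h^\infty)\big)\tilde\lambda_{\m'}^{1/2}.
\end{align*}
As $J$ is invertible, the vectors $\Pi_0\varphi_\m$ form a basis of $\Ran\Pi_0$, in which $P$ has matrix $J^{-1}M$. The small eigenvalues of $P$ are thus the roots of $\det(M-zJ)$. Lemma~\ref{l:matrix} numbers them so that
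\[
\lambda(\m,h)=\tilde\lambda_\m\big(1+O(h^\infty)\big).
\]
Since $\tilde\lambda_{\um}=0$, the theorem follows from Proposition~\ref{p:quasi}\,$ii)$. \qed

\appendix

\section{Labeling of the critical points}\label{s:label}

Let $V$ be a Morse function satisfying Assumption~\ref{a:conf}. Near a critical point $\s$ of index one, the set $\{V<V(\s)\}$ has two pieces. The point $\s$ is called \emph{separating} if they belong to different components of that set in $\R^d$.

The classical labeling \cite{HKN,HHS} starts at the level $\sigma=+\infty$, and then runs through the heights of the separating saddle points in decreasing order. At level $\sigma$, consider each component $E$ of $\{V<\sigma\}$ that contains no previously selected minimum, and select a global minimum point $\m$ of $V|_E$. Set $E(\m)=E$ and $\sigma(\m)=\sigma$, and let $\jj(\m)$ be the set of separating saddle points on $\partial E$. The first minimum selected is $\um$. Every local minimum is selected exactly once, and $\jj(\m)\ne\emptyset$ for $\m\ne\um$.

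The deformation $(x,v)\mapsto(x,tv)$, $0\le t\le1$, matches the components of $\{f<\sigma\}$ with those of $\{V<\sigma\}$, globally and near each critical point. Thus $\Omega_\m=\{f<\sigma(\m)\}\cap(E(\m)\times\R^{d'})$, and $\jj(\m)$ is also the set of separating saddle points of $f$ on $\partial\Omega_\m$.

\begin{lemma}\label{l:top}
Suppose Assumption~\ref{a:gener} holds, and let $\m\ne\um$. The set $\overline{\Omega_\m}$ is compact, and it coincides with $\{f\le\sigma(\m)\}$ near each of its points outside $\jj(\m)$. If $\m'\ne\m$ and $\sigma(\m')\le\sigma(\m)$, then $\overline{\Omega_{\m'}}$ is either disjoint from $\overline{\Omega_\m}$ or contained in $\Omega_\m$, and the latter requires $\sigma(\m')<\sigma(\m)$.
\end{lemma}

\begin{proof}
Compactness follows from Lemma~\ref{l:growth}. Let $\sigma=\sigma(\m)$ and $p\in\partial\Omega_\m$. Then $f(p)=\sigma$ and $p$ is not a local minimum. By the implicit function theorem or the Morse lemma, $\{f\le\sigma\}$ is the closure of $\{f<\sigma\}$ near $p$. The latter set has a single piece near $p$, unless $p$ is critical of index one. So if $p\notin\jj(\m)$, it lies in $\Omega_\m$ near $p$, which proves the first assertion.

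If $\sigma(\m')=\sigma$, this also shows that a common boundary point of the distinct components $\Omega_\m,\Omega_{\m'}$ would lie in $\jj(\m)\cap\jj(\m')=\emptyset$. If $\sigma(\m')<\sigma$, then $\overline{\Omega_{\m'}}$ is a connected subset of $\{f<\sigma\}$, and the alternative follows.
\end{proof}

\section{Some technical results}

Both lemmas below have counterparts in \cite{De}. The first proof is a form of Ekeland's argument. The second uses the cutoffs of \cite{De}, with mollification in place of hypoellipticity.

\begin{lemma}\label{l:growth}
Under Assumption~\ref{a:conf}, one has $V(x)\ge c|x|-C$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that $\{|\nabla V|\le c\}$ is compact. Given $x$, the function $y\mapsto V(y)+c|y-x|$ attains its minimum at some $y$, and there $|\nabla V(y)|\le c$. So $|y|\le C$, and $V(x)\ge V(y)+c|y-x|\ge c|x|-C$.
\end{proof}

\begin{lemma}\label{l:dom}
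Suppose that Assumptions \ref{a:inv} and \ref{a:conf} hold and that $|\div B|\le Cf$ outside a compact set. Then \eqref{dom} holds.
\end{lemma}

\begin{proof}
Let $P_{\min}$ be the closure of $P$ from $C_c^\infty$, and $P_{\max}$ the maximal realization. For smooth $u$ and real $\zeta\in C_c^\infty$, integration by parts and $N\ge0$ give
\[
\Re\ip{Pu}{\zeta^2u}\ge-\int\big(h^2|\partial_v\zeta|^2+h|\zeta B\cdot\nabla\zeta|\big)|u|^2 .
\]
This extends to $u\in D(P_{\max})$. Indeed, let $u_\delta$ be a mollification of $u$. Friedrichs' lemma \cite{Fr} states that $Lu_\delta-(Lu)_\delta\to0$ in $L^2_{\rm loc}$ for every first-order operator $L$ with smooth coefficients. Since $\Delta_v$ commutes with mollification, $Pu_\delta\to Pu$ in $L^2_{\rm loc}$.

Take $\zeta=\zeta_0(f/k)$, where $\zeta_0\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Both $|\partial_vf|^2$ and $|B\cdot\nabla f|=\frac h2|\div B|$ are $O(1+|f|)$. So the weight in the integral is bounded uniformly in $k$ and supported in $\{|f|\ge k\}$. Letting $k\to\infty$ shows that $P_{\max}$ is accretive.

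The same argument for $-B$ shows that $P_{\min}^*$ is accretive. Hence the range of $P_{\min}+1$, which is closed, is also dense. Its extension $P_{\max}+1$ is injective, and therefore $P_{\min}=P_{\max}$.
\end{proof}

\end{document}
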